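\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mo}{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}

\title{Almost All Multipartite Quantum States are Bell Nonlocal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how nonlocal a typical mixed state of $m\geq 3$ systems of large
dimension $d$ is. Up to a power of $\log d$, we find the volume radius of the
set of states whose correlations can be reproduced by groups of at most $k$
parties. As $d$ grows, almost every state turns out to have nonlocality depth
exactly $\lceil m/2\rceil$, whether or not signalling is allowed inside the
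groups. Thus almost every state violates a Bell inequality, and almost none is
genuinely multipartite nonlocal. Almost every state with positive partial
transposes violates a Bell inequality as well.
\end{abstract}

\section{Introduction}

Let $m$ parties share a quantum state on $(\C^d)^{\otimes m}$. The state is
called local if the statistics of all measurements that the parties can perform
separately are reproduced by shared randomness. Bell \cite{bell} discovered that
some states are not local, and it is now known that no entangled pure state is
local \cite{pr}. Mixed states behave differently. Werner \cite{werner} found
entangled states with a local model for projective measurements, and Barrett
\cite{barrett} did the same for general measurements.

With three or more parties there are degrees of nonlocality. Following Svetlichny
\cite{svet}, one lets the parties form groups and cooperate inside each group.
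The least group size needed to reproduce the statistics is the \emph{nonlocality
depth} \cite{bbgp,cgl}. Depth $1$ means locality, and depth $m$ means genuine
multipartite nonlocality. There are genuinely multipartite entangled states of
depth less than $m$ \cite{adta}, and even of depth $1$ \cite{bffhb}. These belong
to special families and leave open the question of what usually happens:
\begin{center}
Is a typical mixed state nonlocal, and if so,\\
how many parties does its nonlocality involve?
\end{center}

For entanglement the corresponding question has been answered by volume estimates
\cite{szarek,as06,asy}. In large dimension almost every state is genuinely
multipartite entangled \cite{lgsh}. This gives no information about nonlocality,
since the local states form a larger set than the separable ones. The closest
results on nonlocality are those of P\'erez-Garc\'ia, Wolf, Palazuelos, Villanueva
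and Junge \cite{pwpvj} and of Bri\"et and Vidick \cite{bv}. They used random
constructions to obtain tripartite correlation inequalities with unbounded
violations. Those results exhibit strongly nonlocal states, but do not bound the
volume of the set of local ones.

Here we answer the question for fixed $m\geq 3$ and growing $d$. The depth of a
typical state is exactly $\lceil m/2\rceil$. In particular it is nonlocal, and it
stays nonlocal when all but a fraction $d^{1-m/2+o(1)}$ of it is replaced by white
noise. Its entanglement involves all the parties, but its nonlocality involves
only half of them.

The result also bears on the conjecture of Peres \cite{peres} that states with
positive partial transposes are local. V\'ertesi and Brunner disproved it by
explicit examples with small violations, first for three parties \cite{vb12} and
then for two \cite{vb14}. We show that for three or more parties of large
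dimension, almost every state with positive partial transposes is a
counterexample.

Our upper bound combines Urysohn's inequality with a dimension-free reverse
H\"older inequality. This combination was used for sums of squares by Blekherman
\cite{blek}, and mean width estimates were brought to sets of quantum states by
Szarek and Aubrun \cite{szarek,as06}. Our lower bound is a hidden state model in
the sense of \cite{werner,wjd}, with response functions supplied by duality and by
changes of Gaussian covariance.

\section{Main Theorems}

Fix $m\geq 3$ and put $D=d^m$. The letters $c$ and $C$ denote positive constants
that depend only on $m$ and may change from line to line. We always assume that
$d$ is large in terms of $m$. For matrices, $\|\cdot\|_2$ is the Hilbert--Schmidt
norm and $\|\cdot\|_\infty$ is the operator norm. For functions we write
$\|\cdot\|_{L^q}$.

Let $\cD$ be the set of states on $(\C^d)^{\otimes m}$. It is a convex body in the
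space of Hermitian matrices of trace $1$, which has dimension $D^2-1$. For
$K\subset\cD$ let
\[
v(K)=\bigg(\frac{\Vol K}{\Vol\cD}\bigg)^{\frac{1}{D^2-1}} .
\]
A \emph{random state} is a uniformly distributed point of $\cD$. We write
\[
\rho=\frac{I+X}{D},\qquad
\rho_t=t\rho+(1-t)\frac{I}{D}=\frac{I+tX}{D}\quad(0\leq t\leq 1).
\]

Give each party finitely many POVMs, each with finitely many outcomes. If party
$i$ chooses the POVM $y_i$ with elements $M^{y_i}_{x_i}$, the outcomes have
distribution
\[
p(x\,|\,y)=\Tr\big[\rho\,(M^{y_1}_{x_1}\otimes\cdots\otimes M^{y_m}_{x_m})\big].
\]
We call $p$ \emph{$k$-local} if it is a convex combination of products
\begin{equation}\label{product}
\prod_{B\in\pi}p_B(x_B\,|\,y_B).
\end{equation}
Here the $p_B$ are conditional distributions, and $\pi$ is a partition of the
parties into blocks of size at most $k$. The partition may vary from term to term.
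The distribution $p_B$ is \emph{no-signalling} if, for each $i\in B$, its sum over
$x_i$ does not depend on $y_i$. With or without this restriction the $k$-local
distributions form a polytope, so continuous mixtures give nothing new.

Let $L_k$ be the set of states for which $p$ is $k$-local for every choice of the
POVMs. Define $N_k$ in the same way with no-signalling blocks. Both sets are
closed and convex, $N_k\subset L_k$, and $N_1=L_1$ is the set of local states. The
depth of $\rho$ is the least $k$ with $\rho\in L_k$, or, in the no-signalling
version, with $\rho\in N_k$.

We prove the lower bound for the smaller set and the upper bound for the larger
one.

\begin{theorem}\label{lower}
If $1\leq k<m/2$, then
\[
v(N_k)\geq c\,d^{\,k-m/2}.
\]
If $k=\lceil m/2\rceil$, then $\Vol N_k/\Vol\cD\to1$ as $d\to\infty$.
\end{theorem}

\begin{theorem}\label{upper}
If $1\leq k<m/2$, then
\[
v(L_k)\leq C\,d^{\,k-m/2}(\log d)^{m-k+1/2}.
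\]
\end{theorem}

Let $PPT$ be the set of states whose partial transposes with respect to all
subsets of the parties are positive semidefinite.

\begin{cor}\label{main}
Each of the following holds with probability tending to $1$ as $d\to\infty$.
\begin{enumerate}
\item A random state has depth exactly $\lceil m/2\rceil$, in both versions.
\item For a random state and $1\leq k<m/2$, we have
\begin{align*}
\rho_t\in N_k&\quad\text{when}\quad t\leq c\,d^{\,k-m/2},\\
\rho_t\notin L_k&\quad\text{when}\quad t\geq C\,d^{\,k-m/2}(\log d)^{m-k+1/2}.
\end{align*}
\item A uniformly distributed point of $PPT$ has depth at least $\lceil m/2\rceil$
in both versions. In particular it violates a Bell inequality.
\end{enumerate}
\end{cor}

\begin{proof}
The bound in Theorem \ref{upper} tends to $0$, so the two theorems give (1). The
map $\rho\mapsto\rho_t$ multiplies volumes by $t^{D^2-1}$. Hence $\rho_t\in L_k$
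with probability at most $(v(L_k)/t)^{D^2-1}$. Since $L_k$ and $N_k$ are convex
and contain $I/D$, this and Theorem \ref{models} below give (2). By \eqref{e4}
below, $\rho_c\in PPT$ with probability tending to $1$. Therefore $v(PPT)\geq c$,
and for $k<m/2$ the set $L_k$ occupies at most a fraction $(Cv(L_k))^{D^2-1}$ of
$PPT$. This gives (3).
\end{proof}

\section{Volumes of States with a Model}

If $\rho_t\in N_k$ with probability at least $1/2$, then scaling shows that
$v(N_k)\geq t/2$. For odd $m$ and $k=\lceil m/2\rceil$, the number
$c\,d^{\,k-m/2}$ exceeds $1$. Theorem \ref{lower} is therefore a consequence of
the following statement.

\begin{theorem}\label{models}
Let $\rho$ be a random state and let $1\leq k\leq m-1$. With probability tending
to $1$,
\[
\rho_t\in N_k\qquad\text{for}\qquad t=\min\{1,\,c\,d^{\,k-m/2}\}.
\]
If $m=2k$, then $\rho\in N_k$ with probability tending to $1$.
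\end{theorem}

We first collect what we need to know about a random state. Let
$A=\{1,\dots,k\}$, and let $R$ be the set of remaining parties. For a matrix $K$
acting on the systems in $A$, put
\[
X[K]=\Tr_A\big(X(K\otimes I)\big),
\]
which acts on the systems in $R$.

\begin{lemma}\label{random}
With probability tending to $1$, the following hold for all product unit vectors
$a\in(\C^d)^{\otimes k}$, all $K$, and all partial transpositions $\Gamma$:
\begin{align}
\|X[aa^*]\|_2&\leq C\,d^{\,m/2-k},\label{e1}\\
\|X[K]\|_2&\leq C\|K\|_2\qquad\text{if } m=2k,\label{e2}\\
\|X[aa^*]\|_\infty&\leq C\,d^{-k/2}\qquad\text{if } m=2k,\label{e3}\\
\|X^\Gamma\|_\infty&\leq C.\label{e4}
\end{align}
\end{lemma}

\begin{proof}
A random state is distributed as $WW^*/\Tr WW^*$, where $W$ is a $D\times D$
matrix of independent standard complex Gaussians \cite{zs01}. Hence
$\|X\|_\infty\leq4$ with probability tending to $1$. Condition on a spectrum
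$\Lambda$ with this property. Then $X=U\Lambda U^*$ with $U$ Haar distributed. If
$\|Z\|_2\leq1$, the function $U\mapsto\Tr(U\Lambda U^*Z)$ has mean $0$ and is
$8$-Lipschitz in the Hilbert--Schmidt metric. Concentration on the unitary group
\cite{meckes} gives
\[
\mathbb{P}\big(|\Tr XZ|>s\big)\leq 4e^{-cDs^2}.
\]

Now let $Z(v_1,\dots,v_r)$ be a real multilinear function of $r\leq2m+2$ vectors
from Euclidean spaces of total dimension $N\geq d$, and suppose that
$\|Z\|_2\leq\prod|v_i|$. Take a $\frac1{2r}$-net in each unit sphere. The product
of the nets has at most $C^N$ points, and the maximum of $|\Tr XZ|$ over the
spheres is at most twice its maximum over the nets. By the union bound, with
probability at least $1-4e^{-N}$,
\[
\max_{|v_1|=\dots=|v_r|=1}|\Tr XZ|\leq C\sqrt{N/D}.
\]
The four estimates follow by taking, in order,
\[
Z=\bigotimes_{i\in A} a_ib_i^*\otimes Y,\qquad K\otimes Y,\qquad
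\bigotimes_{i\in A} a_ib_i^*\otimes uv^*,\qquad (uv^*)^\Gamma .
\]
The corresponding values of $N$ are at most $Cd^{2(m-k)}$, $CD$, $Cd^k$ and $CD$.
\end{proof}

Next we describe the hidden variables. Split $R$ into blocks $R_1,\dots,R_l$ of
size at most $k$. Let $\psi=(\psi_1,\dots,\psi_l)$ consist of independent standard
complex Gaussian vectors $\psi_j\in(\C^d)^{\otimes R_j}$. For a real function
$h(\psi)$, put
\[
\mo(h)=\E[h\Psi],\qquad\text{where}\qquad\Psi=\bigotimes_j\psi_j\psi_j^* .
\]
Thus $\mo(1)=I$. We use Gaussian hypercontractivity \cite[Chapter 5]{janson}: a
polynomial $P$ of degree at most $n$ in Gaussian variables satisfies
\begin{equation}\label{hyper}
\|P\|_{L^q}\leq(q-1)^{n/2}\|P\|_{L^2}\qquad(q\geq2).
\end{equation}
By H\"older's inequality it follows that $\|P\|_{L^4}\leq C\|P\|_{L^1}$ when
$n\leq2m$.

\begin{lemma}\label{bounded}
For every real $e\in L^{4/3}$ there is a real function $u$ with $\mo(u)=\mo(e)$
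and $|u|\leq C\|e\|_{L^{4/3}}$. For every Hermitian $Y$ there is a real function
$u$ with $\mo(u)=Y$ and $|u|\leq C\|Y\|_2$.
\end{lemma}

\begin{proof}
On the space of polynomials $P=\Tr Z\Psi$ with $Z$ Hermitian, we have
\[
|\E[eP]|\leq\|e\|_{L^{4/3}}\|P\|_{L^4}\leq C\|e\|_{L^{4/3}}\|P\|_{L^1}.
\]
By the Hahn--Banach theorem this functional extends to $L^1$ with the same bound,
and the extension is represented by the required $u$. For the second statement,
apply the first to
\[
e=\Tr\Big[Y\bigotimes_j(\psi_j\psi_j^*-I)\Big].
\]
Wick's formula gives $\mo(e)=Y$ and $\|e\|_{L^2}=\|Y\|_2$.
\end{proof}

Every POVM is a coarse-graining of one with elements of rank one, and
coarse-graining preserves $k$-locality in both versions. So we may assume that the
POVM chosen by a party $i\in A$ has elements $d\,w_{x_i}a_{x_i}a_{x_i}^*$, where
the $a_{x_i}$ are unit vectors and
\begin{equation}\label{povm}
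\sum_{x_i}w_{x_i}=1,\qquad\sum_{x_i}w_{x_i}a_{x_i}a_{x_i}^*=I/d .
\end{equation}
We suppress the settings from the notation. Let $E_i$ denote averaging over $x_i$
with the weights $w_{x_i}$. For $S\subset A$, put
\[
\Delta_S=\prod_{i\in S}(1-E_i),\qquad
K_S(x_S)=\bigotimes_{i\in S}\big(a_{x_i}a_{x_i}^*-I/d\big)\otimes
\bigotimes_{i\in A\setminus S}I/d .
\]
With $a_x=\bigotimes_{i\in A} a_{x_i}$ and $w_x=\prod_{i\in A} w_{x_i}$, we have
$\sum_SK_S=a_xa_x^*$. Also $E_iK_S=0$ for $i\in S$, so that $\Delta_SK_S=K_S$.

\begin{lemma}\label{criterion}
Suppose that for each $S\subset A$, and each choice of settings of the parties in
$S$, there are real functions $u_S(x_S,\psi)$ that do not depend on the other
settings and satisfy
\begin{enumerate}
\item $\mo(u_S)=tX[K_S]$;
\item $E_iu_S=0$ for all $i\in S$;
\item $\sum_Su_S\geq-1/2$.
\end{enumerate}
Then $\rho_t\in N_k$.
\end{lemma}

\begin{proof}
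Put $h_x=1+\sum_Su_S$ and $\bar h=1+u_\emptyset$. Then $h_x\geq1/2$ and
$\sum_xw_xh_x=\bar h$, and $\bar h$ does not depend on any setting. So
\[
p_A(x\,|\,y_A,\psi)=w_xh_x/\bar h
\]
is a conditional distribution. Summing it over $x_i$ removes every term that
involves $y_i$, so it is no-signalling.

Let $M_z=\bigotimes_jM_{z_j}$ be a POVM element of the parties in $R$, grouped by
blocks. Since $\mo(h_x)=I+tX[a_xa_x^*]$, the probability of the outcome $(x,z)$ in
the state $\rho_t$ is
\[
\frac{w_x\Tr\big[\mo(h_x)M_z\big]}{d^{m-k}}
=\E\bigg[\frac{\bar h\,\Tr\Psi}{d^{m-k}}\;p_A(x\,|\,y_A,\psi)
\prod_j\frac{\psi_j^*M_{z_j}\psi_j}{|\psi_j|^2}\bigg].
\]
The first factor in the expectation is nonnegative and independent of the
settings. Summing over all outcomes shows that it is a probability density. The
factor belonging to $R_j$ is a quantum correlation, so it is no-signalling. We
have obtained a mixture of products \eqref{product} of the required kind.
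\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
Assume the conclusions of Lemma \ref{random}. For the first statement, let the
blocks $R_j$ be single parties. Each $K_S$ is a real combination of projections
$aa^*$ onto product vectors, with coefficients of total absolute value at most
$2^k$. By \eqref{e1} and Lemma \ref{bounded}, there are functions
$\tilde u_S(x_S,\psi)$ with
\[
\mo(\tilde u_S)=tX[K_S],\qquad|\tilde u_S|\leq Ct\,d^{\,m/2-k}.
\]
The functions $u_S=\Delta_S\tilde u_S$ have the same moments, satisfy condition
(2) of Lemma \ref{criterion}, and obey the same bound with a larger constant.
Condition (3) holds as soon as $t\leq c\,d^{\,k-m/2}$.

Now let $m=2k$ and $t=1$, and take $R$ to be a single block. If $S\neq A$, then
$\|K_S\|_2\leq d^{-1/2}$. Using \eqref{e2} in the construction above, we obtain
functions $u_S$ that satisfy (1) and (2) and are bounded by $Cd^{-1/2}$. It
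remains to find $u_A\geq-1/4$ satisfying (1) and (2). This function will not be
bounded above.

Put $\beta=2^{k+3}$ and $Y_x=\beta X[K_A(x)]$. By \eqref{e2} and \eqref{e3},
\[
\|Y_x\|_2\leq C,\qquad\|Y_x\|_\infty\leq Cd^{-k/2}\leq1/2 .
\]
Let $g_x$ be the density, with respect to the law of $\psi$, of the centered
complex Gaussian with covariance $I+Y_x$. Then $\E g_x=1$ and $\mo(g_x)=I+Y_x$. A
Gaussian integral gives
\[
\E[g_xg_{x'}]=\det(I-Y_xY_{x'})^{-1}.
\]
We expand the logarithm of the determinant and use
$\|Y_xY_{x'}\|_2^2\leq Cd^{-k}$. This yields
\begin{equation}\label{cov}
\E[g_x^2]\leq C,\qquad
\big|\E[g_xg_{x'}]-1\big|\leq C\big(|\Tr Y_xY_{x'}|+d^{-k}\big).
\end{equation}

Fix $x$ and $i\in A$, and let $x'$ vary in its $i$th coordinate only. Then
$\Tr Y_xY_{x'}$ is a linear function of $a_{x_i'}a_{x_i'}^*-I/d$, and by
\eqref{e2} this linear function has norm at most $C$. Hence
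\[
\Tr Y_xY_{x'}=a_{x_i'}^*Qa_{x_i'}
\]
for a traceless Hermitian $Q$ with $\|Q\|_2\leq C$. By \eqref{povm},
\[
\sum_{x_i'}w_{x_i'}\big(\Tr Y_xY_{x'}\big)^2
\leq\sum_{x_i'}w_{x_i'}\,a_{x_i'}^*Q^2a_{x_i'}=\frac{\Tr Q^2}{d}\leq\frac Cd .
\]
Together with \eqref{cov}, this shows that $E_ig$ has mean $1$ and variance at
most $Cd^{-1/2}$, for every value of the remaining outcomes.

Let $\Omega_x$ be the event that $(E_ig)_x>2$ for some $i\in A$. By Chebyshev's
inequality it has probability at most $Cd^{-1/2}$. Write $g_x=g_x'+e_x$, where
$e_x=g_x\mathbf 1_{\Omega_x}$. Then
\[
\|e_x\|_{L^{4/3}}\leq\|g_x\|_{L^2}\,\mathbb{P}(\Omega_x)^{1/4}\leq Cd^{-1/8}.
\]
By Lemma \ref{bounded}, there is $\tilde e_x$ with $\mo(\tilde e_x)=\mo(e_x)$ and
$|\tilde e_x|\leq Cd^{-1/8}$. Define
\[
u_A=\beta^{-1}\Delta_A(g'+\tilde e).
\]
Condition (2) is clear. Condition (1) holds because $\Delta_A(I+Y)=Y$.

Finally, we claim that $0\leq E_ig'\leq2$ everywhere. Fix $\psi$ and all outcomes
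other than $x_i$. If $E_ig\leq2$, the claim follows from $0\leq g'\leq g$. If not,
then $g'_x=0$ for every $x_i$. So every average of $g'$ over a nonempty set of
coordinates lies in $[0,2]$. Expanding $\Delta_A$ and using $g'\geq0$, we get
$\Delta_Ag'\geq-2^k$. Therefore
\[
u_A\geq-\tfrac18-Cd^{-1/8}\geq-\tfrac14 ,
\]
and Lemma \ref{criterion} applies.
\end{proof}

\section{Volumes of States Obeying Bell Inequalities}

We turn to Theorem \ref{upper}. For a bounded set $K$ of Hermitian matrices, let
\[
w(K)=\E\sup_{F\in K}\Tr GF
\]
be its Gaussian width. Here $G$ is a standard Gaussian vector in the space of
Hermitian matrices with the Hilbert--Schmidt inner product. Let $\mathcal B$ be
the unit ball in the space of traceless Hermitian matrices. Urysohn's inequality,
and the known volume of $\cD$ \cite{zs03,szarek} (see also \cite{abmb}), give
\[
\bigg(\frac{\Vol L_k}{\Vol\mathcal B}\bigg)^{\frac1{D^2-1}}\leq\frac{C\,w(L_k)}{D},
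\qquad
\bigg(\frac{\Vol\cD}{\Vol\mathcal B}\bigg)^{\frac1{D^2-1}}\geq\frac{c}{\sqrt D}.
\]
Hence $v(L_k)\leq Cd^{-m/2}w(L_k)$, and it is enough to bound the width.

\begin{theorem}\label{width}
For $1\leq k\leq m$, we have $w(L_k)\leq C\,d^k(\log d)^{m-k+1/2}$.
\end{theorem}

\begin{proof}
We begin by choosing the measurements. Let $q$ be the least even integer that is
at least $\log d$. Apply Carath\'eodory's theorem to the Haar measure on
orthonormal bases of $\C^d$. It gives a finitely supported distribution on bases
$y=(a_{y,1},\dots,a_{y,d})$ with the following property. If $y$ is drawn from it
and $x$ is uniform, then $a_{y,x}$ has the same moments of order at most $2q$ as a
uniformly distributed unit vector $a$. Each party measures in these bases, and
$\E_y$ will denote the average over independent settings.

Put $\theta(a)=(d+1)aa^*-I$. Every $d\times d$ matrix $\sigma$ satisfies
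\[
\E\big[(a^*\sigma a)\,aa^*\big]=\frac{\sigma+(\Tr\sigma)I}{d(d+1)} .
\]
This gives the standard inversion formula
$\sigma=\E_y\sum_x(a_{y,x}^*\sigma a_{y,x})\,\theta(a_{y,x})$; see \cite{scott}.
Taking tensor products, we recover a state from its correlations:
\begin{equation}\label{inversion}
\rho=\E_y\sum_xp(x\,|\,y)\,\Theta(y,x),\qquad
\Theta(y,x)=\bigotimes_i\theta(a_{y_i,x_i}).
\end{equation}

For $j$ parties, let $K_j$ be the set of all matrices given by the right side of
\eqref{inversion} as $p$ runs over arbitrary conditional distributions. It
contains $I/d^j$, which comes from uniform outcomes. A product \eqref{product} is
mapped to a tensor product. Consequently $L_k$ lies in the convex hull of the sets
\[
K_\pi=\Big\{\bigotimes_{B\in\pi}F_B:\ F_B\in K_{|B|}\Big\},
\]
where $\pi$ runs over the partitions with blocks of size at most $k$. All these
sets contain $I/D$, so that
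\begin{equation}\label{sumpi}
w(L_k)\leq\sum_\pi w(K_\pi).
\end{equation}

We estimate the width and the radius of $K_j$. For Hermitian $Z$,
\begin{equation}\label{support}
\sup_{F\in K_j}\Tr ZF=\E_y\max_x\Tr Z\,\Theta(y,x).
\end{equation}
Since $\|\theta(a)\|_2\leq d+1$, taking $Z=G$ leads to a maximum of $d^j$ centered
Gaussians, each with standard deviation at most $(d+1)^j$. Hence
\begin{equation}\label{wj}
w(K_j)\leq(d+1)^j\sqrt{2j\log d}.
\end{equation}

For the radius, consider first one party. Let $Z_0$ be the traceless part of $Z$,
so that
\[
\Tr Z\theta(a)=\frac{\Tr Z}{d}+(d+1)\,a^*Z_0a .
\]
A standard complex Gaussian vector can be written as $\psi=|\psi|a$, with $|\psi|$
independent of $a$, and $\|\,|\psi|^2\|_{L^q}\geq d$. By \eqref{hyper},
\[
\|a^*Z_0a\|_{L^q}\leq\frac{\|\psi^*Z_0\psi\|_{L^q}}{d}
\leq\frac{q-1}{d}\,\|Z_0\|_2 .
\]
Therefore $\|\Tr Z\theta(a)\|_{L^q}\leq2q\|Z\|_2$.

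This inequality tensorizes. Write $Z=\sum_\alpha H_\alpha\otimes Z_\alpha$, where
the $H_\alpha$ form an orthonormal basis of Hermitian matrices for the first
party, and let $\Theta'$ be the product of the remaining factors of $\Theta$.
Integrating over the first party, and then applying the triangle inequality in
$L^{q/2}$, we obtain
\[
\|\Tr Z\Theta\|_{L^q}
\leq2q\,\Big\|\Big(\sum_\alpha(\Tr Z_\alpha\Theta')^2\Big)^{1/2}\Big\|_{L^q}
\leq2q\Big(\sum_\alpha\|\Tr Z_\alpha\Theta'\|_{L^q}^2\Big)^{1/2}.
\]
By induction, $\|\Tr Z\Theta\|_{L^q}\leq(2q)^j\|Z\|_2$. As $q$ is even, this norm
is the same for our finite family of bases as for uniform unit vectors. Now
\eqref{support} gives
\[
\sup_{F\in K_j}\Tr ZF\leq\Big(\E_y\sum_x|\Tr Z\Theta(y,x)|^q\Big)^{1/q}
\leq d^{\,j/q}(2q)^j\|Z\|_2 .
\]
Since $d^{1/q}\leq e$, we conclude that
\begin{equation}\label{rj}
r_j:=\sup_{F\in K_j}\|F\|_2\leq C(\log d)^j .
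\end{equation}

It remains to combine the blocks, which we do by Chevet's argument (see
\cite{abmb}). For $B\in\pi$, put $s_B=\prod_{B'\neq B}r_{|B'|}$. Replacing one
factor at a time, we see that
\[
\Big\|\bigotimes_BF_B-\bigotimes_BF_B'\Big\|_2^2
\leq m\sum_Bs_B^2\,\|F_B-F_B'\|_2^2 .
\]
So the Gaussian process $\Tr\big(G\bigotimes_BF_B\big)$ has increments no larger
in $L^2$ than those of $\sqrt m\sum_Bs_B\Tr G_BF_B$, where the $G_B$ are
independent. The Sudakov--Fernique inequality, with \eqref{wj} and \eqref{rj},
gives
\[
w(K_\pi)\leq\sqrt m\sum_{B\in\pi}s_B\,w(K_{|B|})
\leq C\sum_{B\in\pi}d^{|B|}(\log d)^{m-|B|+1/2}.
\]
Every block has size at most $k$, and the number of partitions depends only on
$m$. Substituting into \eqref{sumpi} finishes the proof.
\end{proof}

\section{Remarks}

The proof of Theorem \ref{upper} uses a single finite family of projective
measurements, chosen independently of the state. That family therefore certifies
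the depth $\lceil m/2\rceil$ for almost all states, and by Theorem \ref{lower}
general measurements almost never certify more.

The two theorems fix the power of $d$ in $v(L_k)$ and $v(N_k)$, but they leave a
gap of $(\log d)^{m-k+1/2}$. We do not know the correct power of the logarithm.
One can also require the blocks in \eqref{product} to be quantum correlations,
which leads to the device-independent entanglement depth. Theorem \ref{upper}
shows that this is at least $\lceil m/2\rceil$ for almost all states. The
distribution $p_A$ in our model need not be quantum, so we do not obtain its exact
value.

\end{document}
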